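\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\p[1]{\mathbb P^{#1}}
\newcommand\cl[1]{\mathcal{#1}}
\newcommand\s[1]{\mathcal F_{#1}}
\newcommand\nld{NL(W,d)}
\newcommand\wtn{\widetilde{NL}(W,d)}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\coker{coker}

\begin{document}

\title[Hypersurfaces containing a member of a family]
{Enumeration of hypersurfaces containing a member of a family of subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be any irreducible family of subschemes of $\p n$. We show that the
degree of the locus of hypersurfaces of degree $d$ containing a member of $W$
is a polynomial in $d$ for large $d$, and we find the exact degree of this
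polynomial. For reduced subschemes of pure dimension $k\geq1$ it is
$(k+1)\dim W$. The same holds for hypersurfaces singular along a member, as
conjectured by Sellin. For reduced space curves we also give a sharp bound on
$d$ for the locus to determine the curve.
\end{abstract}

\maketitle

\section{Introduction}

By the Noether--Lefschetz theorem, a surface of degree $d\geq4$ in $\p3$ must
be special if it carries a curve that is not cut out by another surface. Once a
family of such curves is fixed, one may ask for the degree of the resulting
locus of surfaces, and for the way it grows with $d$.

We work over $\C$. Let $W$ be a closed irreducible subvariety, of dimension
$w$, of a Hilbert scheme of $k$-dimensional subschemes of $\p n$, $k<n$. Write
$\nld\subset\p N=|\cl O_{\p n}(d)|$ for the set of hypersurfaces that contain
at least one $Z\in W$.

The degree of $\nld$ was computed in \cite{MRXV} for lines, conics and twisted
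cubics in $\p3$, and by Cukierman, Lopez and Vainsencher \cite{CLV} for
elliptic quartics. The latter authors prove that, for a family of space curves
with smooth general member, it is eventually a polynomial in $d$ of degree at
most $3w$ \cite[Prop.\,2.1]{CLV}. Their formula for elliptic quartics, where
$w=16$, has degree only $32$. Sellin \cite{Sellin} studied hypersurfaces
singular along a member of $W$, the general member being smooth, irreducible
and of positive dimension. He obtained a polynomial of degree at most $nw$,
found the degree $(k+1)w$ in all the formulas he computed, and conjectured that
this always holds. For isolated singularities of prescribed types,
polynomiality is known from the work on G\"ottsche's conjecture, see
\cite{Rennemo}.

In this note we remove all hypotheses on $W$ and determine the degree of the
polynomial exactly. We begin with the classical case.

\subsection{Theorem}\label{A}
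{\em Suppose that the general member of $W$ is reduced, of pure dimension
$k\geq1$. Let $\nu>0$ be the degree of the image of $W$ in the space of Chow
forms, that is, the number of members meeting $w$ general linear spaces of
codimension $k+1$. For $d\gg0$, $\deg\nld$ is a polynomial in $d$ with leading
term
$$\frac{\nu}{w!}\left(\frac{d^{\,k+1}}{(k+1)!}\right)^{\!w}.$$
For the closure of the locus of hypersurfaces of multiplicity at least $\mu$
along a general member, the same holds with $\nu$ replaced by
$\binom{n-k+\mu-1}{n-k}^{w}\nu$.}

\medskip
So the bound $3w$ of \cite{CLV} becomes the equality $2w$, and the case $\mu=2$
proves Sellin's conjecture.

For other families the degree can be smaller. Let $Z_j\subset Z$ be obtained by
discarding the isolated and embedded components of dimension $<j$, and let
$z_j$ be the $j$-cycle of the sheaf $\cl I_{Z_{j+1}}/\cl I_{Z_j}$. This sheaf
is zero or pure of dimension $j$. As $Z$ varies in a small enough open subset
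of $W$, put
$$m_i=\dim\{(Z_i,z_{i-1})\},\qquad M(W)=m_1+\dots+m_{k+1}.$$
Write $Z^+=Z_1$, so that $Z=Z^+$ means that $Z$ has no associated point of
dimension zero. Let $W^+$ be the closure of the family of the $Z^+$, for $Z$
general. If $k=0$, it is a point and $M(W^+)=0$.

\subsection{Theorem}\label{B}
{\em For every $W$, $\deg\nld$ agrees for $d\gg0$ with a polynomial in $d$ of
degree at most $(k+1)w$.

{\rm(i)} If $Z=Z^+$ for general $Z$, the degree of the polynomial is exactly
$M(W)$.

{\rm(ii)} In general it is exactly $M(W^+)+\eps(W')$, where $W'$ is the family
constructed in \ref{core} and $\eps$ is the invariant defined by linear algebra
in \ref{eps}.}

\medskip
For locally Cohen--Macaulay curves, reduced or not, (i) says that the degree is
$w$ plus the dimension of the image of $W$ in the Chow variety.

To make the range of $d$ explicit, fix $a$ such that $\cl I_Z(a)$ is globally
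generated for general $Z$. Call $d\geq a$ {\em good} if $H^i(\cl I_Z(d))=0$ for
all $i>0$ and all $Z\in W$. This holds when $d+1$ is at least the regularity of
every member.

\subsection{Theorem}\label{range}
{\em If $Z=Z^+$ for general $Z$, the polynomial equals $\deg\nld$ for every
good $d\geq a+w$. If the general member is a reduced curve in $\p3$, of pure
dimension one, it does so for every good $d\geq\max\{2a+1,4\}$. The last bound
is sharp for every $a$.}

\medskip
For elliptic quartics this gives the range $d\geq5$ of \cite{CLV}.

We start, as in \cite{CLV}, from a top Chern number and
Grothendieck--Riemann--Roch. Section \ref{poly} finds its leading term; the
expansion of the first Chern class used there goes back to Knudsen and Mumford
\cite{KM}. Section \ref{points} deals with associated points of dimension zero,
where the lower bound comes from reduction modulo $p$. Section \ref{fibers}
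compares the Chern number with $\deg\nld$. In \cite{CLV} this is done through
the Picard group of the surface. We use instead tangent spaces, in the manner
of Terracini's lemma.

\section{the degree of the polynomial}\label{poly}

Put $\s d=H^0(\cl O_{\p n}(d))$ and let $h$ be the hyperplane class of $\p n$.
For any parameter space $Y$, we denote by $\pi$ the projection $Y\times\p n\to
Y$. Classes are taken in rational cohomology, and pullbacks are omitted from
the notation. With $\cl Z$ the universal subscheme, set
$$\cl E_d=R\pi_*\cl O_{\cl Z}(d),\qquad P_W(d)=\int_Wc_w(\cl E_d).$$
By Riemann--Roch on a resolution of $W$, $P_W$ is a polynomial.

For good $d$, $\cl E_d$ is a quotient bundle of the trivial bundle $\s d$. The
projectivized kernel is the irreducible variety $\wtn$ of pairs $(Z,F)$ with
$Z\subset F$, and its projection $p_2$ to $\p N$ has image $\nld$. The Segre
class of the kernel is $c(\cl E_d)$. Hence, as in \cite[\S2]{CLV},
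\begin{equation}\label{deg}
P_W(d)=\deg p_2\cdot\deg\nld,
\end{equation}
where $\deg p_2=0$ if $p_2$ is not generically finite.

In the rest of this section we assume that $Z=Z^+$ for general $Z$. Thus
$m_1=w$ and $z_0=0$. We write $M=M(W)$, $m_{k+2}=0$ and $e_i=m_i-m_{i+1}$.

\subsection{A tower of parameter spaces}\label{tower}
Over a dense open subset of $W$ the $Z_j$ form flat families, by generic
flatness and openness of purity \cite[2.3.1]{HL}. The scheme $Z_i$ determines
$Z_{i+1}$ and $z_i$. Resolving singularities and indeterminacies, we get smooth
projective varieties and surjective morphisms
$$Y_1\longrightarrow Y_2\longrightarrow\cdots\longrightarrow
Y_{k+1}\longrightarrow Y_{k+2}=\text{point},$$
where $Y_i$ maps birationally onto the closure of $\{(Z_i,z_{i-1})\}$ in the
product of a Hilbert scheme and a Chow variety. In particular $\dim Y_i=m_i$,
and $Y_1$ is a resolution of $W$.

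Over $Y_j$ there are flat families $\cl Z_j\supset\cl Z_{j+1}$, so the sheaf
$\cl G_j=\cl I_{\cl Z_{j+1}}/\cl I_{\cl Z_j}$ is flat. Its fiber at $y$ is
supported on the cycle $z_j(y)$, which depends only on the image of $y$ in
$Y_{j+1}$. In $K(Y_1)$ we have $\cl E_d=\sum_{j=1}^kR\pi_*\cl G_j(d)$.

Let $\tau^j_m$ be the codimension $m$ part of $\ch(\cl G_j)\td(\p n)$. It is
the class of a cycle on the support of $\cl G_j$. Riemann--Roch gives
$$\ch_r\big(R\pi_*\cl G_j(d)\big)=\sum_b\frac{d^b}{b!}\,\kappa^j_{r,b},
\qquad\kappa^j_{r,b}=\pi_*\big(h^b\,\tau^j_{n+r-b}\big).$$
These classes have the following properties.
\begin{itemize}
\item[(a)] $\kappa^j_{r,b}$ comes from $Y_j$, and it vanishes for $b>r+j$.
\item[(b)] For any linear space $\Lambda\subset\p n$ of codimension $b$, it is
the class of a cycle on the set of those $y$ for which $z_j(y)$ meets
$\Lambda$.
\item[(c)] $\alpha_j:=\kappa^j_{1,j+1}$ is the pullback of the hyperplane class
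under the map sending $y$ to the Chow form of $z_j(y)$, see \cite{KM}. In
particular it comes from $Y_{j+1}$.
\end{itemize}
With $\alpha_0=0$, it follows that
\begin{equation}\label{c1}
c_1(\cl E_d)=\sum_{i=0}^{k+1}\frac{d^i}{i!}\,\gamma_i,\qquad
\gamma_i=\alpha_{i-1}+\sum_{j\geq i}\kappa^j_{1,i}\quad(i\geq1),
\end{equation}
and that $\gamma_i$ comes from $Y_i$ for $i\geq1$.

\subsection{Lemma}\label{big}
{\em For $1\leq i\leq k+1$, the class $\gamma_i$ is nef and big on each
component $B$ of a general fiber of $Y_i\to Y_{i+1}$. Hence the degree
$\delta_i$ of $\gamma_i^{e_i}$ on that fiber is positive.}

\begin{proof}
On $B$ the scheme $Z_{i+1}$ and the cycle $z_i$ are constant. So $\alpha_i=0$
there, and $\gamma_i=\alpha_{i-1}+\beta$ with $\beta=\kappa^i_{1,i}$. The class
$\alpha_{i-1}$ is base point free and separates the cycles $z_{i-1}$. A general
point of $B$ is determined by $(Z_i,z_{i-1})$. It is therefore enough to show
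that $\beta$ is nef, and is the class of a line bundle whose sections
distinguish the schemes $Z_i$ at general points. If $\cl G_i=0$, then $\beta=0$
and $Z_i$ is constant, so there is nothing to prove.

Otherwise $\cl G=\cl G_i|_B$ is a flat family of quotients of the fixed sheaf
$\cl I=\cl I_{Z_{i+1}}$. For $d\gg0$ the bundle $\pi_*\cl G(d)$ is generated by
$H^0(\cl I(d))$. Its first Chern class is then nef, and it equals
$d^i\beta/i!+O(d^{i-1})$. Hence $\beta$ is nef.

The sheaf $\cl G$ lives on $B\times\Gamma$, for a fixed thickening $\Gamma$ of
the support of $z_i$. Take a finite linear projection $\varpi:\Gamma\to\p i$
and a surjection $\cl O(-c)^{\oplus q}\to\varpi_*(\cl I|_\Gamma)$. Then
$\cl H=(1\times\varpi)_*\cl G$ is a quotient of $\cl O(-c)^{\oplus q}$ on
$B\times\p i$, say of rank $e$. It is flat over $B$ with torsion free general
fiber, hence torsion free. Write $\det\cl H=L\boxtimes\cl O(c')$. Since
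$R\pi_*\cl G(d)=R\pi_*\cl H(d)$, Riemann--Roch on $B\times\p i$ gives
$\beta=c_1(L)$.

As $\cl H$ is locally free in codimension one, we get a map
$\bigwedge^e\cl O(-c)^{\oplus q}\to\det\cl H$. Its components are forms on
$\p i$ whose coefficients are sections of $L$. At a general $y\in B$, the
values of these sections give the Pl\"ucker coordinates of the quotient
$\cl H_y$ at the generic point of $\p i$. They determine the torsion free
quotient $\cl H_y$, hence the quotient $\cl G_y$ of $\cl I$, hence $Z_i$.
\end{proof}

\subsection{Proposition}\label{lead}
{\em For $0\leq u\leq w$, the class $c_{w-u}(\cl E_d)$ is a polynomial in $d$
of degree at most $M-u$. Its coefficient of $d^{M-u}$ has nonnegative degree on
every effective cycle of codimension $u$ in $Y_1$. Moreover $P_W$ has degree
exactly $M$, with leading coefficient}
\begin{equation}\label{lc}
\prod_{i=1}^{k+1}\frac{\delta_i}{e_i!\,(i!)^{e_i}}\,.
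\end{equation}

\begin{proof}
By Newton's identities, $c_{w-u}$ is $c_1^{w-u}/(w-u)!$ plus a linear
combination of products of classes $\ch_r$, $r\geq1$, each with a factor having
$r\geq2$. Expanding, we obtain monomials
$$\prod_td^{\,b_t}\kappa^{j_t}_{r_t,b_t},\qquad
j_t\geq1,\quad r_t\geq1,\quad\sum_tr_t=w-u.$$
We claim that a nonzero monomial satisfies
\begin{equation}\label{ineq}
\sum_{j_t\geq i}r_t+\sum_{j_t=i-1}(b_t-j_t)\leq m_i\qquad(2\leq i\leq k+1).
\end{equation}
For each $t$ with $j_t=i-1$, choose a general linear space $\Lambda_t$ of
codimension $b_t$. Let $S\subset Y_i$ be the set where $z_{i-1}$ meets all of
them. The fiber product over $Y_i$ of the corresponding copies of the support
of $z_{i-1}$ has dimension at most $m_i+\sum_{j_t=i-1}j_t$. By Kleiman's
transversality theorem \cite{Kleiman},
$$\dim S\leq m_i-\sum_{j_t=i-1}(b_t-j_t),$$
unless $S$ is empty. By (b), the product of the factors with $j_t=i-1$ is the
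class of a cycle lying over $S$. By (a), the product of those with $j_t\geq i$
comes from $Y_i$. It restricts to zero on $S$ if its codimension exceeds
$\dim S$. This proves the claim.

Adding the inequalities (\ref{ineq}) and the equality $\sum r_t=m_1-u$, we get
$$\sum_tb_t+\sum_tj_t(r_t-1)\leq M-u.$$
So the degree is at most $M-u$, and only $c_1^{w-u}/(w-u)!$ can contribute to
$d^{M-u}$.

Expand this power using (\ref{c1}). A monomial $\prod_i(d^i\gamma_i)^{f_i}$
vanishes unless $\sum_{j\geq i}f_j\leq m_i$ for all $i\geq2$, and we have
$\sum_{j\geq1}f_j\leq m_1-u$. Its degree in $d$ is the sum of the left hand
sides of these inequalities. It reaches $M-u$ only for $f_0=0$, $f_1=e_1-u$ and
$f_i=e_i$, $i\geq2$. The coefficient of $d^{M-u}$ is thus zero if $u>e_1$, and
otherwise it is
$$\frac{\gamma_1^{e_1-u}}{(e_1-u)!}\,
\prod_{i\geq2}\frac{\gamma_i^{e_i}}{e_i!\,(i!)^{e_i}}\,.$$
By descending induction, $\prod_{j\geq i}\gamma_j^{e_j}$ is a class of top
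codimension on $Y_i$, of degree $\delta_i\cdots\delta_{k+1}>0$. The case $i=1$
gives (\ref{lc}). The case $i=2$ shows that the product above is a positive
multiple of the class of a general fiber of $Y_1\to Y_2$. This fiber meets a
given effective cycle properly, and $\gamma_1$ is nef on it. The nonnegativity
follows.
\end{proof}

\section{isolated and embedded points}\label{points}

We now drop the condition $Z=Z^+$. For general $Z$, write
$$\cl T=\cl I_{Z^+}/\cl I_Z=\cl T_1\oplus\dots\oplus\cl T_s,$$
where the $\cl T_i$ are supported at distinct points $x_i$ and have lengths
$\ell_i$. Put $\ell=\sum\ell_i$, $w^+=\dim W^+$ and $b=w-w^+$. In this section
we assume that $p_2$ is generically finite for $d\gg0$.

\subsection{The invariant $\eps$}\label{eps}
Let $V$ be the tangent space at a general $Z$ to the fiber of
$W\dashrightarrow W^+$. It is a subspace of $\Hom(\cl I_Z,\cl T)$ of dimension
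$b$. Let $\Pi_i\subset V^\vee$ be spanned by the differentials of the
coordinates of $x_i$. Given $f_i$ in the stalk of $\cl I_Z$ at $x_i$, let
$\Phi_i\subset V^\vee$ be the image of the transpose of the map
$V\to\cl T_i$, $v\mapsto v(f_i)$.

Call a basis of $V^\vee$ {\em admissible} if, for some choice of the $f_i$, it
is a disjoint union of sets $C_i\subset\Pi_i$ and $D_i\subset\Phi_i$ with
$|C_i|+|D_i|\leq\ell_i$ for all $i$. Such bases exist. Indeed $\dim\Phi_i\leq
\ell_i$, and the $\Phi_i$ span $V^\vee$ for general $f_i$ because $p_2$ is
generically finite. We define $\eps=\eps(W)$ to be the maximum of $\sum|C_i|$
over all admissible bases. It is at most the number of moduli of
$\{x_1,\dots,x_s\}$ for fixed $Z^+$.

\subsection{Proposition}\label{total}
{\em The polynomial $P_W$ has degree exactly $M(W^+)+\eps(W)$.}

\medskip
The proof occupies \ref{count}--\ref{lower}. We first record some standard
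facts on degeneracy loci.

\subsection{Lemma}\label{count}
{\em Let $Y$ be a smooth irreducible projective variety of dimension $m$ over
an algebraically closed field, and let $U\subset Y$ be open and dense.

{\rm(i)} Let $\cl V$ be a globally generated bundle of rank $\ell\geq m$, and
let $\sigma,\sigma_1,\dots,\sigma_{\ell-m}$ be sections. The number of isolated
solutions $(y,c)$ of $\sigma(y)+\sum c_t\sigma_t(y)=0$, counted with
multiplicity, is at most $\int c_m(\cl V)$. Over $\C$ and for general sections,
equality holds and all solutions lie over $U$.

{\rm(ii)} Over $\C$, let $\cl V_t$ be bundles generated by spaces of sections
$S_t$, and assume $\int\prod c_{r_t}(\cl V_t)\neq0$. Then there are $y\in U$
and $\sigma_t\in S_t$ vanishing at $y$ such that $T_y^\vee Y$ has a basis
containing, for each $t$, exactly $r_t$ covectors taken from the image of the
transpose of $d\sigma_t:T_yY\to\cl V_t(y)$.}

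\begin{proof}
The solutions in (i) are zeros of a section of the globally generated bundle
$\cl V\boxtimes\cl O(1)$ on $Y\times\p{\ell-m}$, whose top Chern number is
$\int c_m(\cl V)$. The other components of the zero scheme contribute
nonnegatively to this number \cite[Thm.\,12.1]{Fulton}. Over $\C$, a general
section has transverse zeros, all in any prescribed dense open set.

For (ii), let $\ell_t$ be the rank of $\cl V_t$. Take general sections of the
bundles $\cl V_t\boxtimes\cl O(1)$ on $Y\times\prod\p{\ell_t-r_t}$, formed from
the $S_t$. They have a transverse common zero over some $y\in U$. Let
$\sigma_t\in S_t$ be the combinations vanishing at $y$ that it defines.
Transversality says that the $d\sigma_t$ map $T_yY$ isomorphically onto a
direct sum of $r_t$-dimensional quotients of the $\cl V_t(y)$.
\end{proof}

\subsection{The upper bound}\label{upper}
Let $Y^+$ be the variety $Y_1$ of \ref{tower} for $W^+$. Choose a smooth
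projective $Y$, generically finite over $W$, with a morphism $f:Y\to Y^+$, on
which the $x_i$ are morphisms to $\p n$ and the $\cl T_i$ extend to flat
quotients of $\cl I_{\cl Z^+}$. This is possible because Quot schemes are
proper. We also have the flat sheaf $\cl T=\cl I_{\cl Z^+}/\cl I_{\cl Z}$. The
natural map of vector bundles
$$\cl V_d:=\pi_*\cl T(d)\longrightarrow\bigoplus_i\cl V_{i,d},\qquad
\cl V_{i,d}:=\pi_*\cl T_i(d),$$
is an isomorphism over a dense open set. Choose a very ample $A$ on $Y^+$ and
an integer $d_0$ such that, for $d\geq d_0$, the global sections of
$\cl I_{\cl Z^+}(d)\otimes A$ generate $\cl V_d\otimes A$ and all the
$\cl V_{i,d}\otimes A$. We claim that, for $0\leq u\leq w^+$,
\begin{equation}\label{growth}
\int_YA^{w^+-u}\,c_{b+u}(\cl V_d\otimes A)=O(d^{\,\eps+u}).
\end{equation}

We may assume $b+u\leq\ell$. Apply Lemma \ref{count}(i) on a general
intersection of $w^+-u$ members of $|A|$. General sections of $\cl V_d\otimes
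A$ give sections of $\bigoplus\cl V_{i,d}\otimes A$ with the same solutions
over the open set above. So the integral is bounded by the corresponding one
for the direct sum.

The sheaf $\cl T_i$ is supported on the graph of $x_i$, and it has a filtration
by sheaves on that graph. Hence $\cl V_{i,d}=\cl V_{i,d_0}\otimes
x_i^*\cl O(d-d_0)$ in $K(Y)$. With $h_i=x_i^*h$, the new integral is a linear
combination, with constant coefficients, of the terms
$$(d-d_0)^{\sum r_i}\int_YA^{w^+-u}\prod_ih_i^{r_i}\,
c_{r_i'}(\cl V_{i,d_0}\otimes A),\qquad r_i+r_i'\leq\ell_i.$$
If such a term is nonzero, Lemma \ref{count}(ii) gives a basis of $T_y^\vee Y$
at a general point $y$. Restrict it to the tangent space $V$ of the fiber of
$f$. The covectors coming from $A$ vanish there. The other $b+u$ covectors span
$V^\vee$, and they consist of $r_i$ elements of $\Pi_i$ and $r_i'$ elements of
$\Phi_i$ for each $i$; here $f_i$ is the form given on the fiber by the section
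$\sigma_i$. After discarding $u$ of them we have an admissible basis. Thus
$\sum r_i\leq\eps+u$, which proves (\ref{growth}).

The class $f_*c_{b+u}(\cl V_d\otimes A)\in H^{2u}(Y^+)$ is polynomial in $d$,
and it is effective for $d\geq d_0$. The integral of a fixed smooth form over
an effective cycle is bounded by a constant times the degree of the cycle. So,
by (\ref{growth}), this polynomial has degree at most $\eps+u$, and its
coefficient of $d^{\,\eps+u}$ is a limit of effective classes. The same is true
of $f_*c_{b+u}(\cl V_d)$, because the difference is a combination, with
constant coefficients, of the classes $A^jf_*c_{b+u-j}(\cl V_d\otimes A)$,
$1\leq j\leq u$, which have lower degree.

Let $\cl E_d^+$ be the class $\cl E_d$ for $W^+$. Since
$\cl E_d=\cl E_d^++\cl V_d$ in $K(Y)$, we have
$$\deg(Y/W)\,P_W(d)=\sum_{u=0}^{w^+}\int_{Y^+}
c_{w^+-u}(\cl E_d^+)\,f_*c_{b+u}(\cl V_d).$$
By Proposition \ref{lead}, each summand has degree at most $M(W^+)+\eps$, with
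a nonnegative coefficient in that degree. The summand $u=0$ is $P_{W^+}(d)$
times the integral of $c_b(\cl V_d)$ over a general fiber of $f$, and each
component of the fiber contributes nonnegatively for $d\gg0$. So it remains to
prove that
$$Q(d)=\int_Bc_b(\cl V_d)$$
is a nonzero polynomial of degree at least $\eps$, for a component $B$ of a
general fiber.

\subsection{The lower bound}\label{lower}
On $B$ the ideal $\cl I=\cl I_{Z^+}$ is constant. Fix a general point $y_0\in
B$, with maximal ideal $\mathfrak m$, and an admissible basis of
$V^\vee=T^\vee_{y_0}B$ with $\sum|C_i|=\eps$. Choose an affine chart of $\p n$
containing the points $x_i(y_0)$, and use it to regard forms as polynomials.
Near $y_0$, all the $\cl V_d$ are then identified with one bundle
$\cl V=\bigoplus\cl V_i$, on which polynomials act.

Number the elements of $\bigcup C_i$ by $t=1,\dots,\eps$, the $t$-th lying in
$C_{i(t)}$. Choose a polynomial $R_t$ that vanishes at $x_{i(t)}(y_0)$,
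vanishes doubly at the other points $x_j(y_0)$, and is such that the function
$u_t(y)=R_t(x_{i(t)}(y))$ has the $t$-th covector as its differential.

Take $d_1$ so large that $H^0(\cl I(d))$ generates $\cl V_d$ for $d\geq d_1$,
and that some $F\in H^0(\cl I(d_1))$ agrees with $f_i$ to high order at each
$x_i(y_0)$. As a section of $\cl V$, $F$ vanishes at $y_0$. The elements of
$D_i$ are obtained by composing its derivative with independent linear forms on
$\cl V_i(y_0)$. Let $K_i$ be the common kernel of these forms. Then
$\dim K_i=\ell_i-|D_i|\geq|C_i|$, and $K=\bigoplus K_i$ has dimension
$\ell':=\ell-b+\eps$. So we can find $G_1,\dots,G_{\ell'}\in H^0(\cl I(d_1))$
whose values at $y_0$ form a basis of $K$, with $G_t(y_0)\in K_{i(t)}$ for
$t\leq\eps$.

Let $g_t$ be the $\cl V_{i(t)}$-component of $G_t$ for $t\leq\eps$, and let
$g_t=G_t$ for $\eps<t\leq\ell'$. Complete these to a local frame
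$g_1,\dots,g_\ell$ and write $F=\sum F_tg_t$. All $F_t$ lie in $\mathfrak m$.
By construction, $u_1,\dots,u_\eps,F_{\ell'+1},\dots,F_\ell$ are local
coordinates at $y_0$.

These data are defined over a finitely generated subring of $\C$. Reduce them
modulo a general maximal ideal and pass to the algebraic closure of the residue
field, of characteristic $p>0$. The properties just listed persist. So does the
polynomial $Q$, since Chern numbers are constant in smooth projective families.

Let $q>\ell$ be a power of $p$. For any polynomial $R$, the endomorphism
$R-R(x_j(y))$ of $\cl V_j$ has vanishing $\ell$-th power. Therefore $R^q$ acts
on $\cl V_j$ as the scalar function $R(x_j(y))^q$. It follows that
$$R_t^qG_t\equiv u_t^q\,g_t\pmod{\mathfrak m^{2q}\cl V}\qquad(t\leq\eps).$$
For a scalar $\theta\neq0$, consider the equation
$$\theta^qF+\sum_{t\leq\eps}R_t^qG_t+\sum_{\eps<t\leq\ell'}c_tG_t=0$$
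in $y$ and the $\ell-b$ unknowns $c_t$. Near $y_0$ the $c_t$ can be eliminated.
We are left with the $b$ equations
$$u_t^q+\theta^qF_t+\rho_t=0\quad(t\leq\eps),\qquad
\theta^qF_t+\rho_t=0\quad(t>\ell'),$$
where $\rho_t\in\mathfrak m^{2q}$ does not depend on $\theta$.

View $\theta$ as the parameter of the deformation of $B$ to its tangent space
at $y_0$, on which $g/\theta^j$ is regular for $g\in\mathfrak m^j$. Divide the
first group of equations by $\theta^q$ and the second by $\theta^{q+1}$. They
become regular on the deformation, and at $\theta=0$ they read
$$(du_t)^q=0\quad(t\leq\eps),\qquad dF_t=0\quad(t>\ell').$$
This system has an isolated solution of multiplicity $q^\eps$. By conservation
of number, for general $\theta$ the original equation has at least $q^\eps$
isolated solutions, counted with multiplicity.

If $c$ bounds the degrees of the $R_t$, all the sections involved are global
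sections of $\cl V_{d_1+cq}$. Lemma \ref{count}(i) yields
$$Q(d_1+cq)\geq q^\eps$$
for all large powers $q$ of $p$. Hence $\deg Q\geq\eps$, and Proposition
\ref{total} is proved.\qed

\subsection{Remark}
The invariant $\eps$ can be less than the number of moduli of the points. Fix
$o\in\p2$ and a linear isomorphism $x\mapsto q_x$ from $\p2$ to the plane of
quadratic tangent cones at $o$. Let $Z$ be the union of $x$ and the scheme
defined by $(q_x)+\mathfrak m_o^3$. The point $x$ has two moduli but length
one, and $\eps=1$. Accordingly, $\nld$ is a hypersurface of degree $d+1$ in the
linear space of curves singular at $o$.

\section{The fibers of $p_2$}\label{fibers}

Identify $T_ZW$ with a subspace of $\Hom(\cl I_Z,\cl O_Z)$. For
$F\in H^0(\cl I_Z(d))$, put $\varphi_F(v)=v(F)\in H^0(\cl O_Z(d))$. Recall that
$p_2$ is birational onto its image if it is injective on a dense open set.

\subsection{Lemma}\label{tangent}
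{\em Let $d$ be good. There is a dense open set $\Omega\subset\wtn$ with the
following properties.

{\rm(i)} If $(Z,F)\in\Omega$, then
$\codim\nld=\dim\coker(\varphi_F|T_ZW)$.

{\rm(ii)} If $(Z,F),(Z',F)\in\Omega$, then
$H^0(\cl I_{Z'}(d))|_Z\subset\varphi_F(T_ZW)$.

{\rm(iii)} If moreover $d\geq a+w$, then $Z^+=(Z')^+$.}

\begin{proof}
Take $\Omega$ so that $W$ and $\nld$ are smooth at $Z$ and $F$, the map $p_2$
is a submersion onto its image, and $\cl I_Z(a)$ is globally generated. A
tangent vector to the incidence variety is a pair $(v,G)$ with
$G|_Z=\pm v(F)$. So the affine tangent space of $\nld$ at $F$ is
$$\{G\in\s d\mid G|_Z\in\varphi_F(T_ZW)\}.$$
This proves (i). The same space contains $H^0(\cl I_{Z'}(d))$, whence (ii).

Let $G\in H^0(\cl I_{Z'}(a))$. If $G|_Z$ had support of positive dimension,
then $\s{d-a}\cdot G|_Z$ would have dimension at least $d-a+1>w$, contrary to
(ii). So $\cl I_{Z'}\subset\cl I_Z$ outside a finite set. By symmetry $Z$ and
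$Z'$ agree outside a finite set, which gives (iii).
\end{proof}

\subsection{Proposition}\label{curves}
{\em Suppose that the general member of $W$ is a reduced curve in $\p3$, of
pure dimension one. Then $p_2$ is birational onto its image for every good
$d\geq\max\{2a+1,4\}$.}

\begin{proof}
Otherwise there are distinct pairs $(Z,F)$ and $(Z',F)$ in $\Omega$, however we
shrink it. The two curves have the same Hilbert polynomial, so
$Z\not\subset Z'$. Choose $G\in H^0(\cl I_{Z'}(a))$ with $g=G|_Z\neq0$. Put
$\Theta_j=\Hom(\cl I_Z,\cl O_Z(j))$ and define $\varphi_F$ on $\Theta_j$ by the
same rule. Lemma \ref{tangent}(ii) gives
\begin{equation}\label{incl}
\s{d-a}\cdot g\subset\varphi_F(\Theta_0).
\end{equation}
We shall use that $H^0(\cl O_Z(j))=0$ for $j<0$.

{\em Step 1: the map $\varphi_F$ is not injective on $\Theta_1$.} Suppose it
is. Multiplying by a general linear form, we see that it is injective on
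$\Theta_j$ for all $j\leq1$. Let $X_0,\dots,X_3$ be the coordinates, and
suppose that $X_iu=\varphi_F(v_i)$ for all $i$, with $v_i\in\Theta_j$ and
$j\leq0$. Then $X_iv_{i'}=X_{i'}v_i$ by injectivity. So the $v_i/X_i$ glue to
some $v\in\Theta_{j-1}$, and $\varphi_F(v)=u$. Applying this $d-a$ times to
(\ref{incl}), we get $g\in\varphi_F(\Theta_{a-d})$. But an element of
$\Theta_{a-d}$ sends the generators of $\cl I_Z(a)$ to
$H^0(\cl O_Z(2a-d))=0$. Hence $g=0$, a contradiction.

{\em Step 2: the curve $Z$ is a complete intersection of type $(a,a)$.} Since
$\Omega$ may be shrunk, Step 1 shows that $\varphi_F$ has a kernel on
$\Theta_1$ for general $Z$ and general, hence every, $F$ containing $Z$. Take
general $f_1,f_2\in H^0(\cl I_Z(a))$. They generate $\cl I_Z$ at the generic
points of $Z$, so any $v\in\Theta_j$ is determined by $v(f_1)$ and $v(f_2)$.
Let $F=A_1f_1+A_2f_2$ with $A_1,A_2\in\s{d-a}$ general. These forms have no
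common zero on $Z$. By their Koszul complex, a nonzero $v\in\Theta_1$ with
$v(F)=0$ satisfies
$$(v(f_1),v(f_2))=u\,(A_2,-A_1),\qquad0\neq u\in H^0(\cl O_Z(2a+1-d)).$$
Thus $d=2a+1$ and $u$ is locally constant.

It follows that, for some connected component $C$ of $Z$, a Zariski dense set
of pairs in $\s{a+1}^{\oplus2}$ restrict on $C$ to pairs $(v(f_1),v(f_2))$ with
$v\in\Hom(\cl I_C,\cl O_C(1))$. By linearity all pairs do. Apply this to
$(X_i^{a+1},0)$ and $(0,X_i^{a+1})$, divide by $X_i^{a+1}$ and glue. We obtain
$v_1,v_2\in\Hom(\cl I_C,\cl O_C(-a))$ such that $(v_i(f_j))$ is the identity
matrix.

Let $f$ be a form of degree at most $a$ that vanishes on $C$ and is killed by
$v_1$ and $v_2$. Then $f\in\cl I_C^2$ at the generic points, so its partial
derivatives vanish on $C$. They have degree less than $a$, so they too are
killed by the $v_i$. By induction on the degree, $f=0$. Now for any
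$f\in H^0(\cl I_Z(a))$ the $v_i(f)$ are constants, and we conclude that
$f=v_1(f)f_1+v_2(f)f_2$. Hence $\cl I_Z=(f_1,f_2)$.

{\em Step 3.} We may now assume that the form $F$ in (\ref{incl}) is
$A_1f_1+A_2f_2$, where $f_1,f_2,A_1,A_2$ is a regular sequence. Let $J$ be the
ideal it generates. Then (\ref{incl}) says that $\s{d-a}\cdot G\subset J$. The
quotient by $J$ is Gorenstein with socle in degree $2d-4\geq d$, so $G\in J$ by
Macaulay duality. Since $\deg A_i>a$, we get $G\in(f_1,f_2)$. This contradicts
$g\neq0$.
\end{proof}

For an arbitrary family $p_2$ need not be birational, or even generically
finite. This can always be repaired by changing the family.

\subsection{Proposition}\label{core}
{\em For every $W$ there is an irreducible family $W'$, independent of $d$ and
with $(W')^+=W^+$, such that for all $d\gg0$ we have $NL(W',d)=\nld$ and the
projection $p_2$ of $W'$ is birational onto this locus. It satisfies
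$\eps(W')\leq w-w^+$.}

\begin{proof}
Let $\Sigma(Z)$ be the support of $\cl T=\cl I_{Z^+}/\cl I_Z$, and let
$\cl T_x$ be the stalk at $x$.

{\em Step 1: deleting superfluous points.} The generic rank of $\varphi_F$ on
$T_ZW$ does not decrease with $d$, as one sees by multiplying $F$ by a general
linear form. So it is eventually constant. By Lemma \ref{tangent}(i),
$\codim\nld$ then differs from the Hilbert polynomial by a constant.

The pairs $(Z,x)$ with $x\in\Sigma(Z)$ form a finite \'etale cover of a dense
open subset of $W$. Fix a component of this cover. Let $Z^\circ$ be obtained by
replacing $Z$ with $Z^+$ near $x$, and let $W^\circ$ be the closure of the
family of the $Z^\circ$. For $d\gg0$ we have an inclusion of irreducible
varieties $\nld\subset NL(W^\circ,d)$, of constant codimension. If this
codimension is zero, replace $W$ with $W^\circ$. The set $\Sigma$ shrinks each
time, so after finitely many steps the codimension is positive for every
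component.

We claim that then, for $d\gg0$ and general $(Z,F)$,
\begin{equation}\label{ess}
\cl T_x\not\subset\varphi_F(T_ZW)\qquad\text{for all }x\in\Sigma(Z).
\end{equation}
Let $\psi_F$ be $\varphi_F$ followed by restriction to $Z^\circ$. It is the
composite of the surjection $T_ZW\to T_{Z^\circ}W^\circ$ with the map
$\varphi_F$ of $W^\circ$. If a form $F^\circ$ containing $Z^\circ$ attains the
stable rank for $W^\circ$, so does $L^\ell F^\circ$, where $L$ is a general
linear form through $x$. Indeed $x$ is not an associated point of $Z^\circ$.
Moreover $L^\ell F^\circ$ contains $Z$. Hence, for general $F$,
$$\dim\coker\psi_F=\codim NL(W^\circ,d)<\codim\nld=\dim\coker\varphi_F.$$
The kernel of the restriction to $Z^\circ$ is $\cl T_x$, so the claim follows.

{\em Step 2: the hypersurface determines $Z^+$ and $\Sigma(Z)$.} Shrink
$\Omega$ so that (\ref{ess}) holds on it, and let $(Z,F),(Z',F)\in\Omega$. By
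Lemma \ref{tangent}(iii), $Z^+=(Z')^+$. Suppose that
$x\in\Sigma(Z)\smallsetminus\Sigma(Z')$. The image of $\cl I_{Z'}$ in $\cl O_Z$
lies in $\cl T$ and contains $\cl T_x$. It has length at most $\ell$, so
$H^0(\cl I_{Z'}(d))$ maps onto it for $d\geq a+\ell$. Lemma \ref{tangent}(ii)
now contradicts (\ref{ess}). By symmetry, $\Sigma(Z)=\Sigma(Z')$.

{\em Step 3: thickening the remaining points.} Put
$\cl J_Z=\mathfrak m_{\Sigma(Z)}^\ell\,\cl I_{Z^+}\subset\cl I_Z$, where
$\mathfrak m_{\Sigma(Z)}$ is the ideal of the reduced set $\Sigma(Z)$. Over a
dense open subset of $W$, the spaces $H^0(\cl I_Z/\cl J_Z)$ form a vector
bundle. A point $(Z,f)$ of this bundle defines a scheme $Z^f\supset Z$, with
ideal generated by $\cl J_Z$ and $f$. Let $W'$ be the closure of the family of
the $Z^f$, for general $(Z,f)$. Clearly $(Z^f)^+=Z^+$ and
$\Sigma(Z^f)=\Sigma(Z)$.

For $d\gg0$ and any trivialization of $\cl O(d)$ near $\Sigma(Z)$, the space
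$H^0(\cl I_Z(d))$ maps onto $H^0(\cl I_Z/\cl J_Z)$. So, if $Z^F$ has ideal
$\cl J_Z+(F)$, the rule $(Z,F)\mapsto(Z^F,F)$ is a rational map
$$\wtn\dashrightarrow\widetilde{NL}(W',d)$$
over $\p N$. It is dominant, because a general form $F$ containing $Z^f$
contains $Z$ and generates the cyclic module $\cl I_{Z^f}/\cl J_Z$, so that
$Z^F=Z^f$. Hence $NL(W',d)=\nld$. The scheme $Z^F$ depends only on $Z^+$,
$\Sigma(Z)$ and $F$. By Step 2, the projection to $\p N$ is therefore injective
on the image of a dense open subset of $\Omega$, and so it is birational.

Finally, the points of a general member of $W'$ are among those of a member of
the original family with the same $Z^+$. They have at most $w-w^+$ moduli for
fixed $Z^+$, whence the bound on $\eps(W')$.
\end{proof}

\subsection{The formulas}
We can now prove the results of the Introduction.

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{core} and (\ref{deg}), $\deg\nld=P_{W'}(d)$ for $d\gg0$. By
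Proposition \ref{total}, this polynomial has degree
$$M(W^+)+\eps(W')\leq(k+1)w^++(w-w^+)\leq(k+1)w.$$
If $Z=Z^+$ for general $Z$, Lemma \ref{tangent}(iii) shows that $p_2$ is
already birational for $W$. The polynomial is then $P_W$, and it has degree
$M(W)$ by Proposition \ref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Here $Z_i=Z$ for $i\leq k$, and $z_k$ determines $Z$. So all $m_i$ equal $w$
and the maps $Y_i\to Y_{i+1}$, $i\leq k$, are birational. Thus $e_i=0$ and
$\delta_i=1$ for $i\leq k$, while $e_{k+1}=w$ and
$\delta_{k+1}=\int\alpha_k^w=\nu$. Formula (\ref{lc}) gives the leading term.

A form has multiplicity at least $\mu$ along $Z$ if and only if it lies in the
$\mu$-th symbolic power of $\cl I_Z$. This ideal defines a scheme of pure
dimension $k$ without embedded components, whose cycle is
$\binom{n-k+\mu-1}{n-k}z_k$. The same computation applies to the closure of the
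family of these schemes, with $\alpha_k$ multiplied by the binomial
coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The polynomial is $P_W$. In the two ranges stated, $p_2$ is birational by Lemma
\ref{tangent}(iii) and Proposition \ref{curves} respectively, so (\ref{deg})
applies.

For sharpness, let $W$ be the family of plane curves of degree $a\geq2$ in
$\p3$. The integer $d=2a$ is good. A general surface $A_1L+A_2f$ of that degree
through the curve $L=f=0$ also contains the member $L=A_2=0$ of $W$. So
$\deg p_2\neq1$, and $P_W(2a)\neq\deg NL(W,2a)$. For $a=1$, the formula fails
at $d=3$ because of the $27$ lines on a cubic surface.
\end{proof}

\subsection{Remarks}
(1) The polynomial of \cite[4.3]{CLV} for elliptic quartics has degree $32$ and
leading coefficient
$$\frac{106984881}{2^{28}\cdot3^{10}\cdot5^2\cdot7^2\cdot11\cdot13}
=\frac{52832040}{2^{16}\cdot16!}\,.$$
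By Theorem \ref{A}, there are $52832040$ elliptic quartics meeting $16$ general
lines. This agrees with the known value, see \cite{Getzler}.

\smallskip\noindent
(2) We do not give closed formulas for the lower coefficients, and we do not
claim that the general bound $d\geq a+w$ is optimal.

\end{document}
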